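\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gnp}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\aas}{a.a.s.\ }

\title{The optimal bias for generating random graphs in Maker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Krivelevich and Naves proved that if a $p$-random subgraph of
an $n$-vertex graph $G$ has a property with local resilience
$r\le 1/100$, and $\delta(G)p\ge 10r^{-1}\ln n$, then Maker can build
a subgraph of $G$ with this property against bias $r/(20p)$. We find
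the optimal form of this theorem. For every fixed $0<r<1$, if
$\delta(G)p=\omega(\ln n)$ and $p=o(1)$, then the correct bias is
$(1+o(1))z/p$, where $(1-e^{-z})/z=1-r$. This is tight for every such
$G$. We also show that the degree hypothesis can be relaxed to
$\delta(G)p\ge c\ln n$ if and only if $c>1$, and we determine the best
bias asymptotically, uniformly in $r$, as $c\to\infty$. As an
application, the critical bias of the Hamiltonicity game on every
$(n,d,\lambda)$-graph with $\lambda=o(d)$ and $d=\omega(\ln n)$ is
$(1+o(1))d/\ln n$.
\end{abstract}

\section{Introduction}

A $(1:b)$ Maker-Breaker game is played on a finite set, the
\emph{board}. In every round Breaker claims $b$ free elements (or all
that remain), and then Maker claims one. Given a graph $G$ and a
monotone increasing graph property $\mc P$, the game $\mc P(G)$ has
board $E(G)$, and Maker wins it if his final graph has $\mc P$. The
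largest $b$ for which he has a winning strategy is the \emph{critical
bias}.

The critical bias can often be predicted from random graphs. Chv\'atal
and Erd\H{o}s \cite{CE} showed that on $K_n$ Breaker can isolate a
vertex with bias $(1+o(1))n/\ln n$. Gebauer and Szab\'o \cite{GS}
proved a matching bound for the connectivity and minimum degree games,
and Krivelevich \cite{Kri} did so for Hamiltonicity. Ferber, Glebov,
Krivelevich and Naor \cite{FGKN} extended these results to random
boards. Bednarska and \L uczak \cite{BL} found a direct link with
random graphs: by playing at random, Maker obtains most of the edges
of a random graph. To build spanning structures he needs most of the
edges \emph{at every vertex}, which leads to the local resilience of
Sudakov and Vu \cite{SV}. We write $\gnp(G,p)$ for the random subgraph
of $G$ that keeps each edge independently with probability $p$.

\begin{definition}
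Let $0<r<1$. A spanning subgraph $H$ of a graph $G'$ is an
\emph{$r$-trimming} of $G'$ if $d_H(v)>(1-r)d_{G'}(v)$ for every
non-isolated vertex $v$ of $G'$. A monotone increasing property
$\mc P$ is \emph{$(G,p,r)$-resilient} if asymptotically almost surely
(a.a.s.) every $r$-trimming of $G'\sim\gnp(G,p)$ has $\mc P$.
\end{definition}

Equivalently, the local resilience of $G'$ with respect to $\mc P$ is
\aas at least $r$. Here and below, $G=G_n$ has $n$ vertices and $n$ is
large. Our starting point is the following theorem.

\begin{theorem}[Ferber, Krivelevich and Naves \cite{FKN}]\label{thm:FKN}
Let $0<r\le 1/100$ be a constant. If $\delta(G)p\ge 10r^{-1}\ln n$ and
$\mc P$ is $(G,p,r)$-resilient, then Maker wins the
$(1:\lfloor r/(20p)\rfloor)$ game $\mc P(G)$.
\end{theorem}

The closest later work we know of is by Allen, B\"ottcher, Kohayakawa,
Naves and Person \cite{ABKNP}. For $G=K_n$,
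$p\ge10^8r^{-2}n^{-1/2}$ and $b\le10^{-24}r^6/p$, they showed that
Maker can also keep most of the edges inside every neighborhood. We do
not pursue that extra conclusion. We ask instead for the best possible
bias, range of $r$ and degree condition in Theorem~\ref{thm:FKN}.

For real $b\ge1$ and $0<p<1$ define
\[
  \sigma(b,p)=\int_0^1(1-pt)^b\,dt=\frac{1-(1-p)^{b+1}}{(b+1)p}.
\]
Suppose that the board is split into blocks of size $b+1$ and Maker
gets one element of each block. Then $\sigma(b,p)$ is the fraction of
a $p$-random set that he could typically hold. Our main result says
that Breaker can do no better than this, even at a single vertex.

\begin{theorem}\label{thm:main}
Let $0<r,p,\eta<1$ and the integer $b\ge1$ be arbitrary functions of
$n$, and suppose that $\delta(G)p\ge70\eta^{-2}\ln n$.
\begin{enumerate}[$(i)$]
\item If $\sigma(b,p)\ge1-r+\eta$, then Maker wins the $(1:b)$ game
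$\mc P(G)$ for every $(G,p,r)$-resilient property $\mc P$.
\item If $\sigma(b,p)\le1-r-\eta$, then Breaker wins the $(1:b)$ game
$\mc P(G)$ for some $(G,p,r)$-resilient property $\mc P$.
\end{enumerate}
\end{theorem}

Thus for fixed $r$, $p=o(1)$ and $\delta(G)p=\omega(\ln n)$, the
optimal bias is $(1+o(1))z/p$, where $z=z(r)>0$ is defined by
\[
  (1-e^{-z})/z=1-r .
\]
Since $1-z/2\le(1-e^{-z})/z\le2/(2+z)$, we have
\begin{equation}\label{eq:z}
  2r\le z\le 2r/(1-r).
\end{equation}
For example, $z(1/2)\approx1.59$. For a property of resilience $1/2$,
Theorem~\ref{thm:FKN} gives only $bp\le1/2000$.

Next we weaken the degree hypothesis. For $c>1$ put
\[
  \kappa=\kappa(r,c)=(1-1/c)^{(1-r)/r}.
\]

\begin{theorem}\label{thm:sparse}
Let $0<r,p<1$ and $c>1$. If $\delta(G)p\ge c\ln(4n)$ and $\mc P$ is
$(G,p,r)$-resilient, then Maker wins the $(1:b)$ game $\mc P(G)$
whenever
\[
  bp\le\frac{r\kappa}{12(1-r+1/c)}.
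\]
\end{theorem}

For $r\le1/100$ and $c=9/r$ we have $\kappa\ge8/9$, so the right-hand
side is at least $2r/27$. Hence this already contains
Theorem~\ref{thm:FKN}.

When $r$ is close to $1$, the box game of \cite{CE} becomes a second
obstacle for Maker. The next theorem overcomes it with the right
constant. It extends the minimum degree result of \cite{GS} to
arbitrary host graphs.

\begin{theorem}\label{thm:large}
For every $0<\eta<1$ there is a $C$ such that the following holds for
every constant $\xi>0$. Let $0<p<1$, $bp\ge C$ and
$\delta(G)\ge b\ln n$. Let $\mc E$ be a family of at most $4^n$
subsets of $E(G)$, each of size at least $\xi e(G)$. Then in the
$(1:b)$ game on $E(G)$ Maker has a random strategy that generates
$G'\sim\gnp(G,p)$ and \aas claims a graph $M\subseteq G'$ which meets
every member of $\mc E$ and satisfies
\[
  d_M(v)\ge(1-\eta)\,d_G(v)/b-\ln n\qquad\text{for all }v\in V(G).
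\]
\end{theorem}

To say how sharp these results are, fix $0<r<1$ and $c>0$. Let
$\gamma^*(r,c)$ be the supremum of all $\gamma\ge0$ with the following
property: whenever $p=o(1)$, $\delta(G)p\ge c\ln n$ and $\mc P$ is
$(G,p,r)$-resilient, Maker wins the $(1:\lfloor\gamma/p\rfloor)$ game
$\mc P(G)$ for all large $n$. For $c>1$ let $\varphi=\varphi(r,c)$ be
the unique root in $(0,1)$ of
\begin{equation}\label{eq:phi}
  \varphi^{r/(1-r)}e^{r(1-\varphi)}=1-1/c .
\end{equation}
Then $\kappa/e\le\varphi\le\kappa$. Also
$\varphi e^{1-\varphi}\ge(1-1/c)^{1/r}$, so $\varphi\to1$ when
$rc\to\infty$.

\begin{theorem}\label{thm:gamma}
Let $0<r<1$.
\begin{enumerate}[$(i)$]
\item If $c\le1$, then $\gamma^*(r,c)=0$.
\item If $c>1$, then
$\displaystyle\frac{r\kappa}{12(1-r+1/c)}\le\gamma^*(r,c)\le
\min\left\{\frac{2r\kappa}{1-r},\,c\right\}$.
\item As $c\to\infty$, uniformly in $r\in(0,1)$,
\[
  \gamma^*(r,c)=(1+o(1))\,\frac{\varphi}{1/z+1/c}.
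\]
\end{enumerate}
\end{theorem}

\begin{remark}
The bounds in $(ii)$ are within a factor of $72$ whenever $r\le1/2$ or
$c\ge2$. In particular, for small $r$ a bias of order $r/p$ is
possible exactly when $c=\Omega(1/r)$. We do not determine the exact
value of $\gamma^*(r,c)$ for fixed $r$ and $c>1$, nor its order of
magnitude when $r$ and $c$ both tend to $1$.
\end{remark}

Theorem~\ref{thm:FKN} gives the critical bias of the Hamiltonicity
game on $K_n$ up to a constant factor. Our results give the sharp
constant of \cite{Kri}, and do so on pseudorandom boards in general.
An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices
in which every eigenvalue other than the largest is at most $\lambda$
in absolute value.

\begin{theorem}\label{thm:app}
Let $G$ be any $d$-regular graph with $d=\omega(\ln n)$. The critical
bias for building a spanning subgraph of $G$ with no isolated vertex
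is $(1+o(1))d/\ln n$. If $G$ is an $(n,d,\lambda)$-graph with
$\lambda=o(d)$, then the same holds for building a Hamilton cycle.
\end{theorem}

For comparison, Beck's general criterion \cite{Beck} gives Maker the
first of these games up to bias $(\ln2-o(1))d/\ln n$.

As in \cite{FKN,ABKNP}, Maker exposes the random graph during the
game. As in \cite{ABKNP}, he is guided by a potential of
Erd\H{o}s--Selfridge--Beck type \cite{ES,Beck}. The main new point is
that he exposes each edge \emph{gradually}, so that the edges Breaker
takes have already lost part of their chance to appear. The rule for
choosing the next edge is modeled on the balancing algorithms for
online matching \cite{KP,MSVV}.

Section~\ref{sec:aux} collects the tools we need.
Section~\ref{sec:main} contains the proofs of
Theorems~\ref{thm:main}--\ref{thm:gamma}, and
Section~\ref{sec:app} contains the applications.

\subsection{Notation}

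We write $e(G)$ for the number of edges of $G$, $d(v)$ for $d_G(v)$,
and $N_H(S)$ for the set of vertices outside $S$ with an $H$-neighbor
in $S$. Graph properties are invariant under isomorphism, and this
includes the properties we construct for Breaker. We let Maker pass,
since extra edges never harm him. The games are finite and have
perfect information. So if a random strategy of Maker wins with
positive probability against every strategy of Breaker, then Maker has
a winning strategy.

\section{Auxiliary results}\label{sec:aux}

\subsection{Binomial distribution bounds}

We need the following standard estimates (see, e.g., \cite{JLR}).

\begin{lemma}\label{lem:chernoff}
Let $Y$ be binomial with $\E Y\le\mu$, and let $t>0$. Then
\[
  \Prob[Y\ge\mu+t]\le e^{-t^2/(2\mu+2t/3)},\qquad
  \Prob[Y\le\E Y-t]\le e^{-t^2/(2\mu)},
\]
and $\Prob[Y\ge t]\le(e\mu/t)^t$.
\end{lemma}

\subsection{Box games}

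The first lemma is used by Breaker and the second by Maker.

\begin{lemma}[\cite{CE}, see also \cite{HL}]\label{lem:box}
Consider $N\ge2$ disjoint boxes, each of size at most $(b-1)\ln N$. In
each round the first player claims $b$ elements and the second player
then destroys one box. The first player can claim all elements of some
box before it is destroyed.
\end{lemma}

\begin{lemma}\label{lem:cup}
Start with $n$ numbers equal to $0$. In each round an adversary
increases them by a total of at most $1$, and then a largest number
$f$ is replaced by $\max\{f-1,0\}$. After every round all the numbers
are at most $\ln n+1$.
\end{lemma}

Lemma~\ref{lem:cup} is a known relative of the MinBox game of
\cite{FKN}; compare \cite{DS,GS}. Its short proof is in the Appendix.

\subsection{Expanders}

An $n$-vertex graph $H$ with $n\ge3$ is an \emph{$L$-expander} if
$|N_H(S)|\ge L|S|$ whenever $|S|<n/(2L)$, and any two disjoint sets of
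size at least $n/(2L)$ are joined by an edge.

\begin{theorem}[Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy
and Sudakov \cite{DMMPS}]\label{thm:expander}
There is a constant $L\ge2$ such that every $L$-expander is
Hamiltonian.
\end{theorem}

We also use the expander mixing lemma \cite{AS}. It says that in an
$(n,d,\lambda)$-graph, for any vertex sets $S$ and $T$, the number of
adjacent ordered pairs in $S\times T$ differs from $d|S||T|/n$ by at
most $\lambda\sqrt{|S||T|}$.

\section{Proofs of the main results}\label{sec:main}

\subsection{The exposure strategy}

Let $X$ be any board, and let $\mc A$ be a finite indexed family of
subsets of $X$ with weights $w_A>0$. Fix integers $b,K\ge1$ and reals
$0<p<1$ and $0<\theta\le1\le\alpha$. Put
\begin{equation}\label{eq:xB}
  x=(\alpha/\theta-1)\min\{bp,1\},\qquad B=be^{3x}/\theta .
\end{equation}
Define $q$ by $(1-q)^K=1-p$. Every element of $X$ gets $K$ independent
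coins, each successful with probability $q$. The set $R$ of elements
with at least one successful coin is a $p$-random subset of $X$. For
$0\le j\le K$ let
\begin{align*}
  p_j&=1-(1-q)^j, &
  g_j&=\frac1{B+1}\left(1-\Big(\frac{1-q}{1+qB}\Big)^j\right),\\
  \beta_j&=1+(\alpha-1)p_j, & h_j&=\beta_j-(\alpha-\theta)g_j .
\end{align*}
For $j\ge1$ we have $(1+qB)g_j=(1-q)g_{j-1}+q$ and
$\beta_j=(1-q)\beta_{j-1}+q\alpha$. Consequently
\begin{equation}\label{eq:rec}
  (1-q)h_{j-1}+q\theta=h_j-qB(\alpha-\theta)g_j .
\end{equation}
The sequence $g_j$ is increasing, and $g_j\le p_j$ by induction. Thus
$h_j=(1-p_j)+(p_j-g_j)\alpha+g_j\theta\ge\theta$, and
\[
  y_j:=\frac{(\alpha-\theta)g_j}{h_j}=\frac{\beta_j}{h_j}-1
  \le\Big(\frac\alpha\theta-1\Big)\min\Big\{p,\frac1b\Big\}
  =\frac xb=:y .
\]

Maker tosses the coins one at a time. Initially every element is
\emph{live}. A live element $e$ with $j$ untossed coins has
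\emph{value} $\phi(e)=h_j$. It stops being live in one of four ways,
after which its value never changes.
\begin{itemize}
\item One of its coins succeeds and Maker claims it. It is \emph{won},
with value $\theta$.
\item Its last coin fails. It is \emph{empty}, with value $h_0=1$.
\item Breaker claims it while it has $j$ untossed coins. It is
\emph{lost}, with value $\beta_j$.
\item Maker \emph{withdraws} it. It keeps its current value.
\end{itemize}
We process Breaker's elements one at a time. Maker may make
withdrawals at any moment, by any rule depending on the past. They are
used only in the proof of Theorem~\ref{thm:large}. Let
\[
  \Phi_A=w_A\prod_{e\in A}\phi(e),\qquad \Phi=\sum_{A\in\mc A}\Phi_A .
\]
The \emph{priority} of a live element $e$ with $j$ untossed coins is
$y_j\sum_{A\ni e}\Phi_A$. Maker also keeps a \emph{credit} $k$. It
starts at $b$, drops by $1$ for each lost element, and rises by $b$
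for each won element.

\medskip\noindent\textbf{Exposure strategy:} If $k\ge b$ or no element
is live, then the turn is \emph{spare}: Maker may pass or claim a
withdrawn element. Otherwise he repeatedly tosses one coin of a live
element whose current priority is largest. He stops when he wins an
element or when no element is live.
\medskip

Whenever Breaker begins a move, either $k\ge b$ or nothing is live.
Hence $0\le k<2b$ at all times.

\begin{lemma}\label{lem:exposure}
Against any strategy of Breaker, the final value of $\Phi$ has
expectation at most $e^x\sum_Aw_Ah_K^{|A|}$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the largest priority, with $\Pi=0$ if nothing is live,
and let $s_k=\sum_{i=0}^{k-1}(1+y)^i$. We show that
\[
  \Psi=\Phi+s_k\Pi
\]
is a supermartingale. This suffices. Indeed $\Phi\le\Psi$, and since
$\Pi\le y\Phi$, initially $\Psi\le(1+y)^b\Phi\le e^x\Phi$.

A withdrawal does not increase $\Psi$. When an element is lost, $\Phi$
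increases by its priority, which is at most $\Pi$. Every $\Phi_A$, and
hence $\Pi$, grows by a factor of at most $1+y$. Since
$1+(1+y)s_{k-1}=s_k$, again $\Psi$ does not increase.

Now consider a toss, on an element $e$ with $j$ untossed coins and
priority $\Pi$, at credit $k<b$. By \eqref{eq:rec}, the expected
change in $\Phi$ is exactly $-qB\Pi$. On success $\Pi$ does not
increase, because $\theta\le h_j$, and the credit becomes $k+b$. On
failure the priority of $e$ does not increase, because
$g_{j-1}\le g_j$. Every other priority grows by a factor of at most
$\rho=\max\{1,h_{j-1}/h_j\}$. By \eqref{eq:rec} we have
$(1-q)(h_{j-1}-h_j)\le q(h_j-\theta)$. As
$\theta\le h_j\le1+(\alpha-1)p$, this gives
\[
  (1-q)(\rho-1)\le q\,\frac{1-\theta+(\alpha-1)p}{\theta}
  \le q\Big(\frac1\theta-1+x\Big).
\]
Moreover $s_k\le be^x$ and $s_{k+b}-s_k\le be^{2x}$. So the expected
change in $\Psi$ is at most
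\[
  q\Pi\Big(-B+be^{2x}+be^x\Big(\frac1\theta-1+x\Big)\Big)
  \le q\Pi\Big(-B+be^{2x}\Big(\frac1\theta+x\Big)\Big)\le0 .
  \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:exposure}
Suppose also that $\theta^{1-r}\alpha^r=1$, where $0<r<1$. Let
\[
  h=1-p+p\big(\sigma(B,p)\theta+(1-\sigma(B,p))\alpha\big).
\]
Maker has a random strategy generating a $p$-random set $R\subseteq X$
such that, with probability at least $1-2e^x\sum_Ah^{|A|}$, he claims
more than $(1-r)|R\cap A|$ elements of $R\cap A$ for every
$A\in\mc A$.
\end{corollary}

\begin{proof}
As $K\to\infty$ we have $(1+qB)^{-K}\to(1-p)^B$. Hence
$g_K\to p\,\sigma(B,p)$ and $h_K\to h$. Choose $K$ so that
$h_K^{|A|}\le2h^{|A|}$ for all $A$. Maker plays the exposure strategy
with unit weights and no withdrawals. Let $M$ be the set of won
elements, and put
\[
  W_A=\theta^{|A\cap M|}\alpha^{|(A\cap R)\setminus M|}.
\]
Given the play, the lost elements lie in $R$ independently, with the
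corresponding probabilities $p_j$. So the conditional expectation of
$W_A$ is the final value of $\Phi_A$. If
$|A\cap M|\le(1-r)|A\cap R|$, then $W_A\ge1$. The result follows from
Lemma~\ref{lem:exposure} and Markov's inequality.
\end{proof}

\subsection{The optimal bias}

Suppose that $E(G)$ is partitioned into \emph{blocks} of size at most
$b+1$. A \emph{transversal} is a spanning subgraph of $G$ with at most
one edge in each block. Breaker can force Maker's graph to be a
transversal, by answering each edge with the rest of its block. He
therefore wins the game for the \emph{block property} ``not isomorphic
to a transversal'', which is monotone increasing.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$(i)$ Apply Corollary~\ref{cor:exposure} to the $n$ stars of $G$, with
$\tau=\eta/14$, $\theta=e^{-\tau r}$ and $\alpha=e^{\tau(1-r)}$. Then
$x\le2\tau$ and $b\le B\le be^{7\tau}$, so
\[
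  s:=\sigma(B,p)\ge\frac{b+1}{B+1}\,\sigma(b,p)\ge\sigma(b,p)-7\tau
  \ge1-r+7\tau .
\]
Using $e^t\le1+t+t^2$ for $|t|\le1$, we get
\[
  s\theta+(1-s)\alpha\le1+\tau(1-r-s)+\tau^2\le1-6\tau^2 .
\]
Thus $h^{d(v)}\le\exp(-6\tau^2p\,\delta(G))\le n^{-2}$ for every $v$.
With probability $1-O(1/n)$ Maker claims an $r$-trimming of
$G'\sim\gnp(G,p)$, and \aas every such trimming has $\mc P$.

$(ii)$ Partition $E(G)$ into blocks of size $b+1$ and at most one
smaller block. We must show that the block property is
$(G,p,r)$-resilient. Write $\sigma=\sigma(b,p)$ and
$\mu=p\,e(G)\ge35\eta^{-2}n\ln n$.

For a permutation $\pi$ of $V(G)$, let $Z_\pi$ count the blocks $Q$
for which $\pi(Q)$ contains an edge of $G'$. Then $Z_\pi-1$ is
stochastically dominated by a binomial variable with mean at most
$\sigma\mu$. By Lemma~\ref{lem:chernoff},
\[
  \Prob[Z_\pi\ge1+(\sigma+\eta/3)\mu]\le e^{-\eta^2\mu/18}=o(1/n!).
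\]
So \aas every subgraph of $G'$ that is isomorphic to a transversal has
fewer than $1+(\sigma+\eta/3)\mu$ edges. On the other hand, \aas
$e(G')\ge(1-\eta/3)\mu$. Then every $r$-trimming has at least
$(1-r)e(G')\ge(\sigma+2\eta/3)\mu$ edges. As $\eta\mu/3>1$, no
$r$-trimming is isomorphic to a transversal.
\end{proof}

\subsection{Small minimum degree}

In this subsection Maker stays at one vertex for a whole turn, as in
\cite{FKN}, but he chooses that vertex by a potential.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let
\begin{gather*}
  \theta=(1-r/2)(1-1/c),\qquad \alpha=\theta^{-(1-r)/r},\\
  h=1-p/c,\qquad \beta=1+p(\alpha-1).
\end{gather*}
Since $1-r/2\ge2^{-r}$, we have $\kappa\alpha\le2^{1-r}\le2-r$. Hence
$\kappa(\alpha-1+1/c)\le2-r-\kappa(1-1/c)$. For $r\le1/2$ this is at
most $3(1-r)$. For $r\ge1/2$ we have $\kappa\ge1-1/c$, so it is at
most $1-r+2/c$. In both cases the assumption on $b$ gives
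\begin{equation}\label{eq:sparse}
  2b(\beta-h)=2bp(\alpha-1+1/c)\le r/2 .
\end{equation}

Each edge now has a single coin, with success probability $p$, which
decides whether it lies in $G'$. Live, won, empty and lost edges have
values $h$, $\theta$, $1$ and $\beta$, respectively. Initially all
vertices are \emph{active}. Let $\Phi_v$ be the product of the values
of the edges at $v$, divided by $1-r/2$ if $v$ is active.

\medskip\noindent\textbf{Maker's strategy:} Choose an active vertex
$v$ with $\Phi_v$ largest. Toss the coins of the live edges at $v$
until one succeeds, and claim that edge. If there is no success,
declare $v$ inactive and pass.
\medskip

We continue until all vertices are inactive, with empty moves for
Breaker if the board has run out. Both ends of a live edge are always
active. We check that $\sum_u\Phi_u$ does not increase in expectation
over a round.

Let $\Phi_u$ denote the values just after Breaker's move, and let $v$
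be Maker's choice. Suppose that Breaker took $k_u$ live edges at $u$,
so that $\sum_uk_u\le2b$. By \eqref{eq:sparse} and $\beta\ge1$, he
increased the sum by
\[
  \sum_u\Phi_u\big(1-(h/\beta)^{k_u}\big)
  \le2b(1-h/\beta)\Phi_v\le(r/2)\Phi_v .
\]

For Maker's turn, note that $h=1-p+p\theta/(1-r/2)$. If a won edge had
value $\theta/(1-r/2)$ and $v$ stayed active, then the tosses would
preserve the expectation of $\Phi_v$. The turn ends with either one
won edge or the deactivation of $v$, and each contributes a further
factor $1-r/2$. So $\Phi_v$ drops by $(r/2)\Phi_v$ in expectation.
Since $1-p+p\theta\le h$, no other $\Phi_u$ increases in expectation.

The final sum therefore has expectation at most
$2ne^{-\delta(G)p/c}\le1/2$. We have $\theta^{1-r}\alpha^r=1$. So, as
in Corollary~\ref{cor:exposure}, Maker claims an $r$-trimming of $G'$
with probability at least $1/2$. Hence he wins with positive
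probability.
\end{proof}

\subsection{Large bias}

A box game on the stars loses a factor of two, because each edge of
Breaker lies in two stars. To avoid this loss we start a box game at a
vertex only after it has fallen behind. The exposure strategy will
ensure that such vertices are rare in every neighborhood.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\eps=\eta/20$ and let $C=C(\eps)$ be large. Write
$G'=G_1\cup G_2$ with independent $G_1,G_2\sim\gnp(G,p')$, where
$(1-p')^2=1-p$. Then $bp'\ge C/2$.

Maker generates $G_1$ by the exposure strategy with probability $p'$,
$K=1$, $\alpha=1$ and $\theta=e^{-\eps}$. Then $x\le2\eps$,
$B\le be^{7\eps}$ and $g_1=p'/(1+p'B)\ge(1-\eps)/B$. Put $h=h_1$ and
$\mu=-\ln h$. Since $\theta\le h=1-(1-\theta)g_1$, we have
\[
  \eps(1-9\eps)/b\le\mu\le\eps .
\]

The family $\mc A$ is as follows. Orient $G$ arbitrarily. For every
vertex $u$ and every $S\subseteq N_G(u)$, include the set of edges
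with tail in $S$ and the set of edges with head in $S$. Give each such
set $A$ the weight $n^{-2}2^{-d(u)}h^{-|A|}$. Include also each
$A\in\mc E$, with weight $n^{-1}4^{-n}h^{-|A|}$.

Let $m(v)$ count the won edges at $v$, and let $t(v)$ count the won,
empty and lost edges at $v$. The \emph{deficit} of $v$ is
\[
  D(v)=\sum_{e\ni v}\ln(\phi(e)/h)=\mu\,t(v)-\eps\,m(v).
\]
As soon as $D(v)>\eps^2d(v)/b$, the vertex $v$ becomes
\emph{dangerous}. Maker then withdraws all live edges at $v$ and puts
them in a box $F_v$, so $D(v)$ stays fixed from then on. For all other
vertices $F_v=\emptyset$. The boxes are disjoint. One step raises a
deficit by at most $\eps$, so always $D(v)\le\eps^2d(v)/b+\eps$. It
follows that
\begin{equation}\label{eq:bulk}
  m(v)\ge t(v)/b-10\eps\,d(v)/b-1 .
\end{equation}

Edges in a box are \emph{available} until they are claimed or placed
in a chunk, as described below. When Breaker claims an available edge,
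it joins a queue. Maker keeps numbers $f(v)$, initially $0$. Let
$\ell=\lceil\eps b\rceil\le2\eps b$.

\medskip\noindent\textbf{Spare turns:} Remove $b$ edges from the queue
(all of them, if there are fewer). For each, add $1/b$ to $f(v)$,
where $F_v$ is its box. Choose $v$ with $f(v)$ largest. If $f(v)>0$,
then \emph{visit} $v$: replace $f(v)$ by $\max\{f(v)-1,0\}$ and, if
possible, select a \emph{chunk} of $\ell$ available edges of $F_v$.
Expose the chunk in $G_2$ and claim one of its $G_2$-edges, if there
is one.
\medskip

Let $M$ consist of the won edges and the edges claimed in spare turns.

\begin{claim}\label{cl:rare}
Asymptotically almost surely, every vertex $u$ has at most
$6d(u)/(\eps^2\ln n)$ dangerous neighbors, and $M$ meets every member
of $\mc E$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:exposure} the final $\Phi$ has expectation $O(1/n)$.
So \aas $\Phi_A<1$ for all $A\in\mc A$. Let $S$ be the set of
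dangerous neighbors of $u$. Using the two members of $\mc A$ given by
$(u,S)$, and $d(v)\ge b\ln n$ for all $v$, we get
\[
  |S|\,\eps^2\ln n\le\sum_{v\in S}D(v)\le2\ln(n^22^{d(u)})\le6d(u).
\]
In particular only $O(e(G)/\ln n)$ edges are withdrawn. If some
$A\in\mc E$ had no won edge, then
$\sum_{e\in A}\ln(\phi(e)/h)\ge\mu|A|/2=\Omega(n\ln n)$. This
contradicts $\Phi_A<1$.
\end{proof}

\begin{claim}\label{cl:chunks}
At least $|F_v|/(b+\ell)-\ln n-6$ chunks are selected from each $F_v$.
\end{claim}

\begin{proof}
Let $Q$ be the length of the queue and $k$ the credit. Initially
$Q-k=-b$, and a move of Breaker raises $Q-k$ by at most $b$. A turn in
which Maker wins an edge lowers it by $b$. A spare turn lowers it by
$b$ or empties the queue. There is at most one turn of any other kind,
since nothing is live after it. Hence $Q-k\le b$ after each turn of
Maker, and $Q\le4b$ at all times.

Consider the first moment, after $F_v$ is formed, at which fewer than
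$\ell$ of its edges are available. Such a moment exists, as all edges
are eventually claimed. Each of the $a$ visits to $v$ so far has
selected a chunk. By Lemma~\ref{lem:cup}, at most $b(a+\ln n+1)$ edges
of $F_v$ have left the queue. Therefore
$|F_v|\le\ell+a\ell+b(a+\ln n+1)+4b$, and the claim follows.
\end{proof}

There are at most $d(v)/(\eps b)$ chunks in $F_v$. Given the past,
each misses $G_2$ with probability at most $e^{-\eps C/2}$. By
Lemma~\ref{lem:chernoff}, the probability that at least $\eps d(v)/b$
of them miss $G_2$ is at most
\[
  \big(e^{1-\eps C/2}/\eps^2\big)^{\eps\ln n}\le n^{-2}.
\]
So \aas this happens for no $v$.

A withdrawn edge at $v$ lies in $F_v$ or in the box of a dangerous
neighbor of $v$. By Claim~\ref{cl:rare}, \aas at the end
$t(v)+|F_v|\ge(1-\eps)d(v)$ for all $v$. Together with \eqref{eq:bulk}
and Claim~\ref{cl:chunks}, this gives
\[
  d_M(v)\ge(1-14\eps)\frac{d(v)}b-\ln n-7
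  \ge(1-\eta)\frac{d(v)}b-\ln n .\qedhere
\]
\end{proof}

\subsection{Sharpness}

We first give two constructions for Breaker.

\begin{lemma}\label{lem:upper}
Let $0<r<1$ and $\gamma^*=\gamma^*(r,c)$.
\begin{enumerate}[$(a)$]
\item If $c\le1$ then $\gamma^*=0$, and if $c>1$ then
$\gamma^*\le z\varphi$.
\item If $c>1$ then $\gamma^*\le c$, and if $c>3$ then
$1/\gamma^*\ge(1-r)(1-\sqrt{3/c})+1/c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a constant $\gamma>0$, let
\[
  p=\frac1{\ln n},\quad b=\Big\lfloor\frac\gamma p\Big\rfloor,\quad
  N=\Big\lceil\frac{c\ln n}{(b+1)p}\Big\rceil\sim\frac c\gamma\ln n,
  \quad d=N(b+1).
\]
Take $G=K_{d,n-d}$, so that $\delta(G)p\ge c\ln n$ and $d=O(\ln^2n)$.
Call the vertices of the small side \emph{hubs} and the others
\emph{outer}. Asymptotically almost surely every hub has degree at
least $np/2$ in $G'\sim\gnp(G,p)$.

$(a)$ Let $\gamma=tz$, where $0<t<1$, and $t>\varphi$ if $c>1$. Split
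the hubs into $N$ groups of size $b+1$. A block consists of the edges
from one outer vertex to one group. It suffices to show that the block
property is $(G,p,r)$-resilient.

Let $\varrho$ be the Poisson distribution with mean $\gamma$. Put
$Y(i)=(1-r)i-\min\{i,1\}$ and $\tau=-(\ln t)/(1-r)$, and let
\[
  Z=\sum_{i\ge0}\varrho(i)e^{\tau Y(i)}
   =e^{-\gamma}\big(1+t^{1/(1-r)}(e^z-1)\big).
\]
We claim that $Z>e^{-\gamma/c}$. This is clear if $c\le1$, so let
$c>1$. The function $e^{-s/2}(e^s-1)/s$ is increasing for $s>0$, and
$z\ge2r$. Hence $e^z-1\ge t^{-1}e^{r(1-t)}(e^\gamma-1)$. By
\eqref{eq:phi} and convexity,
\begin{align*}
  t^{1/(1-r)}(e^z-1)&\ge t^{r/(1-r)}e^{r(1-t)}(e^\gamma-1)\\
  &>(1-1/c)(e^\gamma-1)\ge e^{\gamma(1-1/c)}-1,
\end{align*}
which proves the claim.

Consider the distribution $\nu(i)=\varrho(i)e^{\tau Y(i)}/Z$.
Conditioned on $i\ge1$, it is a Poisson distribution of parameter $z$
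conditioned to be positive, whose mean is $z/(1-e^{-z})=1/(1-r)$. Thus
$\sum_i\nu(i)Y(i)=0$, and the relative entropy satisfies
\[
  \mathrm{KL}(\nu\|\varrho)=\sum_i\nu(i)\ln\frac{\nu(i)}{\varrho(i)}
  =-\ln Z<\gamma/c .
\]
Move a little mass to some $i$ with $Y(i)>0$, and then truncate. This
gives a finitely supported distribution $\nu'$ with
$\sum_i\nu'(i)Y(i)>0$ and $\mathrm{KL}(\nu'\|\varrho)<\gamma/c$.

Now fix \emph{any} partition of the hubs into $N$ groups of size
$b+1$, and an outer vertex $v$. The numbers $i_1,\dots,i_N$ of
$G'$-neighbors of $v$ in the groups are independent, and their common
distribution converges to $\varrho$. Round $\nu'$ to multiples of
$1/N$, keeping its support. By Stirling's formula, this rounding is
the empirical distribution of $i_1,\dots,i_N$ with probability
\[
  \exp\big(-N(\mathrm{KL}(\nu'\|\varrho)+o(1))\big)\ge n^{\zeta-1}
\]
for some constant $\zeta>0$. In that case $\sum_jY(i_j)>0$, which says
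that $v$ has neighbors in fewer than $(1-r)d_{G'}(v)$ groups. These
events are independent for different $v$, and there are at most
$d^d=e^{o(n^\zeta)}$ partitions. So \aas every partition has such a
vertex $v$.

Suppose that an $r$-trimming $H$ were isomorphic to a transversal. The
hubs have degree greater than $d$ in $H$, so the isomorphism maps hubs
to hubs. Pulling back the groups gives a partition in which every
outer vertex has at most one $H$-neighbor in each group. The vertex
$v$ found above for this partition then has
$d_H(v)<(1-r)d_{G'}(v)$, a contradiction.

$(b)$ The stars of the outer vertices are disjoint. Let
$s=\min\{d,\lfloor(b-1)\ln(n-d)\rfloor\}$. By Lemma~\ref{lem:box},
Breaker can claim $s$ edges at some outer vertex before Maker touches
it.

If $\gamma>c>1$, then $s=d$ and Breaker isolates this vertex. But \aas
$G'$ has no isolated vertex, and then neither has any $r$-trimming.
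Hence $\gamma^*\le c$.

Now let $c>3$ and $\gamma\le c$. Breaker continues to play at the same
vertex, and holds Maker's degree there to
$1+(d-s)/b=(c/\gamma-1+o(1))\ln n$. By Lemma~\ref{lem:chernoff}, \aas
every $r$-trimming has minimum degree at least
$(1-r)(1-\sqrt{3/c})\,c\ln n$. So Breaker wins a game with a
$(G,p,r)$-resilient property if $1/\gamma<(1-r)(1-\sqrt{3/c})+1/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Part $(i)$ and the upper bound in $(ii)$ follow from
Lemma~\ref{lem:upper}, \eqref{eq:z} and $\varphi\le\kappa$. For the
lower bound in $(ii)$, apply Theorem~\ref{thm:sparse} with $c'<c$ and
let $c'\to c$.

For $(iii)$ it is enough to consider sequences of pairs $(r,c)$ with
$c\to\infty$ and $r\to r_0\in[0,1]$. For each pair, $n$ tends to
infinity with $r$ and $c$ fixed. Write $F=\varphi/(1/z+1/c)$ and
$b=\lfloor\gamma/p\rfloor$.

\medskip\noindent\textbf{Case 1: $0<r_0<1$.} Here $F\to z(r_0)$, and
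$\gamma^*\le z$ by Lemma~\ref{lem:upper}$(a)$. For fixed
$0<\gamma<z(r_0)$ we have $\sigma(b,p)\to(1-e^{-\gamma})/\gamma>1-r_0$
as $p\to0$. So, far enough along the sequence,
Theorem~\ref{thm:main}$(i)$ applies with a fixed $\eta>0$ and gives
$\gamma^*\ge\gamma$.

\medskip\noindent\textbf{Case 2: $r_0=1$.} Here $1/z\sim1-r$ and
$\varphi\to1$, so $F\sim1/(1-r+1/c)$. The upper bound is
Lemma~\ref{lem:upper}$(b)$. Fix a small $\eta>0$ and put
$\gamma=(1-3\eta)/(1-r+1/c)$. Then $\gamma\le c$ and
$\gamma\to\infty$, so Theorem~\ref{thm:large} eventually applies.
Since $\ln n\le p\,d(v)/c$, it gives \aas
\[
  d_M(v)\ge p\,d(v)\Big(\frac{1-\eta}\gamma-\frac1c\Big)
  \ge(1+2\eta)(1-r)p\,d(v)
\]
for all $v$. For large $c$, \aas $d_{G'}(v)\le(1+\eta)p\,d(v)$ for all
$v$. Then $M$ is an $r$-trimming, so $\gamma^*\ge\gamma$.

\medskip\noindent\textbf{Case 3: $r_0=0$.} Here
$F\sim z\varphi\sim2r\varphi$, and the upper bound is
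Lemma~\ref{lem:upper}$(a)$. Fix a small $\eps>0$ and put
\[
  \psi=(1-\eps)\varphi,\quad \gamma=2(1-\eps)r\psi,\quad
  \alpha=1/\psi,\quad \theta=\psi^{r/(1-r)} .
\]
By \eqref{eq:phi},
\begin{equation}\label{eq:case3}
  \frac{1-1/c}\theta=(1-\eps)^{-r/(1-r)}e^{r(1-\varphi)}
  \ge1+r\Big(1-\varphi+\eps+\frac{\eps^2}2\Big).
\end{equation}
The equality shows that $\theta\to1$. In \eqref{eq:xB} we have
$x\le\alpha\gamma/\theta\le2r/\theta\to0$. So eventually
$Bp\le2r\psi$. Then $s=\sigma(B,p)$ satisfies $1-s\le Bp/2\le r\psi$,
by Bernoulli's inequality. Hence
\[
  s\theta+(1-s)\alpha\le\theta+r\psi(\alpha-\theta)
  =\theta\big(1+r(1/\theta-\psi)\big).
\]
Now $1/\theta-\psi\le1-\varphi+\eps+o(1)$. By \eqref{eq:case3}, the
right-hand side above is therefore eventually less than $1-1/c$. So in
Corollary~\ref{cor:exposure}, applied to the stars of $G$, we have
$h\le1-p/c'$ for some $c'<c$ that does not depend on $n$. Thus
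$\sum_vh^{d(v)}\le n^{1-c/c'}$ tends to $0$ with $n$, and
$\gamma^*\ge\gamma=2(1-\eps)^2r\varphi$.
\end{proof}

\section{Applications}\label{sec:app}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
Fix $0<\eta<1/2$. We begin with Maker. Let
$b=\lfloor(1-2\eta)d/\ln n\rfloor$, let $C$ be given by
Theorem~\ref{thm:large}, and put $p=C/b$. Then $p=o(1)$, and
$dp\le C'\ln n$ for a constant $C'$. Maker \aas obtains
$M\subseteq G'\sim\gnp(G,p)$ with $\delta(M)\ge\eta\ln n$. This wins
the first game.

Suppose now that $\lambda=o(d)$. Take $L$ from
Theorem~\ref{thm:expander}, put $a=\eta/(2L+2)$, and let
$0<\xi<1/(2L)$ be a small constant. For each pair of disjoint vertex
sets of size $\lceil\xi n\rceil$, put the set of $G$-edges between
them into $\mc E$. By the mixing lemma each member of $\mc E$ has at
least $\xi^2e(G)$ edges. So \aas $M$ joins every such pair.

By the mixing lemma again, a set of $t\le(L+1)\xi n$ vertices spans at
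most $(L+1)\xi dt$ edges of $G$. The probability that it spans at
least $at\ln n$ edges of $G'$ is at most
\[
  \big(e(L+1)\xi C'/a\big)^{at\ln n}\le n^{-2t}
\]
if $\xi$ is small enough. So \aas no such nonempty set does.

If $0<|S|\le\xi n$ and $|N_M(S)|<L|S|$, then $T=S\cup N_M(S)$ spans at
least $\eta|S|\ln n/2\ge a|T|\ln n$ edges, which we have just
excluded. If $\xi n<|S|<n/(2L)$, then
$|N_M(S)|\ge n-|S|-\xi n\ge n/2\ge L|S|$. Hence $M$ is an
$L$-expander, and so it is Hamiltonian.

For Breaker we adapt the two-stage argument of \cite{CE}. Let
$b=\lceil(1+\eta)d/\ln n\rceil$ and $s=\lfloor n/(20\ln n)\rfloor$.
For $s$ rounds he maintains a set $S$ of vertices untouched by Maker,
such that he owns every edge of $G[S]$. Throughout, $|S|\le2s$ and
Maker has touched at most $2s$ vertices. At most $6sd/b\le0.3n$
vertices have more than $b/3$ neighbors in $S$. So in each move
Breaker can add two untouched vertices to $S$, by claiming at most
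$2b/3+1\le b$ edges. Maker's reply touches at most one vertex of $S$,
which is then removed.

After $s$ rounds $|S|\ge s$. The free edges at the vertices of $S$
form disjoint boxes of size at most $d\le(b-1)\ln s$. By
Lemma~\ref{lem:box} Breaker isolates a vertex, and so he wins both
games.
\end{proof}

Finally, the proof of Theorem~\ref{thm:main}$(i)$ uses only the number
and the sizes of the stars. It therefore proves the following
statement, in which the sets may overlap arbitrarily.

\begin{theorem}
Let $\mc A$ be a family of at most $n$ subsets of a board $X$, each of
size at least $70\eta^{-2}p^{-1}\ln n$, and let
$\sigma(b,p)\ge1-r+\eta$. In the $(1:b)$ game on $X$, Maker has a
random strategy generating a $p$-random set $R\subseteq X$ such that,
with probability $1-O(1/n)$, he claims more than a $1-r$ fraction of
$R\cap A$ for every $A\in\mc A$.
\end{theorem}

Taking $\mc A$ to be the in-stars and out-stars of a digraph gives the
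directed version of Theorem~\ref{thm:main}$(i)$. Taking, for each
$j$-set of vertices of a hypergraph, the edges containing it gives the
version for resilience with respect to $j$-degrees.

\appendix

\section{Proof of Lemma~\ref{lem:cup}}

\begin{proof}
Let $H_k=\sum_{i=1}^k1/i$ and $a_k=k(1+H_n-H_k)$. We show by induction
that after each round any $k$ of the numbers have sum at most $a_k$.
After the adversary's move such a sum is at most $a_k+1$. If the
largest number is then at most $1$, every such sum is at most
$k\le a_k$. Otherwise the largest number drops by $1$. A $k$-set
containing it then has sum at most $a_k$. A $k$-set avoiding it has
sum at most $\frac k{k+1}(a_{k+1}+1)=a_k$. The lemma follows, since
$a_1=H_n\le\ln n+1$.
\end{proof}

\end{document}
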